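\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\mysec#1{\medskip{\bf #1 --}}
\def\thm#1{\smallskip{\bf #1.}}
\def\E{\mathbb{E}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\qEA{q_{\rm EA}}

\begin{document}

\title{An Arc Theorem for Two Dimensional Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squared partition function of a planar Ising spin glass is the value at $z=1$ of a polynomial whose zeros lie on the unit circle. We determine exactly which arcs these zeros fill in the thermodynamic limit of the square-lattice $\pm J$ model, at every temperature and every bond concentration. They reach the real axis at the critical temperature $T_c$ of the pure ferromagnet and stay there at all lower temperatures. They cover the whole circle until $\sinh(2J/T)=2$, where eight gaps open. For sign-symmetric disorder on any doubly periodic planar lattice, we prove that the zeros pinch the real axis if and only if $T\le T_c$, so pinching cannot serve as a test for glassy order. We then give a test that is valid: a positive Edwards--Anderson order parameter forces a fraction at least of order $\epsilon^4/\ln^2(1/\epsilon)$ of the zeros to lie within $\epsilon$ of $z=1$.
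\end{abstract}

\maketitle

\mysec{Introduction}
The Lee--Yang theory of ferromagnets rests on two facts~\cite{LY}. The zeros of the partition function lie on the unit circle of the fugacity plane, and their density at $z=1$ measures the spontaneous magnetization. The second fact is what turns a statement about polynomials into a theory of phase transitions.

In a spin glass, the zeros in the magnetic fugacity leave the circle~\cite{ON,MNH}. Song~\cite{Song} showed that a different circle law holds at zero field on any planar graph with $n$ vertices:
\begin{equation}\label{eq:circle}
Z^2=2^n\prod_e\cosh(2\beta J_e)\prod_i(1-z_i),\quad z_i=e^{i\phi_i}.
\end{equation}
The $z_i$ are the eigenvalues of a unitary matrix $U$. This matrix is the network operator of the random-bond Ising model~\cite{CC,CF,MC}, and on the square lattice the circle law was noted by Read and Ludwig~\cite{RL}. From $20\times20$ samples, Ref.~\cite{Song} suggested that the zeros of the $\pm J$ model reach the real axis only at $T=0$, and that a spectral gap opens near $0.7\,T_c$. It also asked what $\prod_i(z-z_i)$ represents. Exact spectral results are available for the clean network~\cite{ABJ} and for periodic ferromagnets~\cite{CD}, together with norm bounds for the Kac--Ward operator~\cite{Lis}. With disorder, the states bound to frustrated plaquettes have been treated perturbatively~\cite{BP}, and the density near $z=1$ numerically and by rare-region arguments~\cite{MENMD}. To our knowledge, the set occupied by the zeros has not been determined.

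In this work, we find this set $\Sigma$ for the square-lattice model with couplings $\pm J_0$. Let $t=\tan\theta=\sinh(2J_0/T)$. In the thermodynamic limit, $e^{i\phi}\in\Sigma$ exactly when
\begin{equation}\label{eq:arc}
\begin{array}{ll}
|\cos2\phi|\le\sin2\theta, & t<1,\\[2pt]
\phi\ \text{is arbitrary}, & 1\le t\le2,\\[2pt]
|\cos2\phi|\notin(\sin2\theta,\,\sin^2\theta),\quad & t>2.
\end{array}
\end{equation}
The threshold $t=1$ is the critical temperature $T_c$ of the pure ferromagnet, and $t=2$ is
\begin{equation}\label{eq:Tstar}
T_*=\frac{2J_0}{\ln(2+\sqrt5)}\approx0.6105\,T_c .
\end{equation}
The gap seen in Ref.~\cite{Song} therefore survives the thermodynamic limit, but only below $T_*$, and the real axis is reached already at $T_c$.

We further show that pinching begins at $T_c$ on every doubly periodic planar lattice. We identify the variable $z$, and we bound the Edwards--Anderson order parameter by the density of zeros near $z=1$. This bound is a one-sided counterpart of the second Lee--Yang fact.

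\mysec{Network operator}
Let $G$ be a connected plane graph with $n$ vertices and $m$ edges, and let $H=-\sum_{vw}J_{vw}\sigma_v\sigma_w$. The operator $U$ acts on the $2m$ \emph{corners}, which are the quadrilaterals of Ref.~\cite{Song}. A corner $q$ consists of a vertex $v(q)$ and an adjacent face $f(q)$. Turning counterclockwise about its vertex, $q$ meets an edge $e(q)$.

Let $A$ move $q$ across $e(q)$ to the next corner of the same vertex. Let $B$ move $q$ along $e(q)$ to the next corner of the same face. Each step carries a phase, subject to three conditions. The phases of $A$ multiply to $-1$ around each vertex. Those of $B$ multiply to $-1$ around each face. The operator $X=A^{-1}B$, which exchanges the two corners meeting an edge, obeys $X^2=-1$. Then
\begin{equation}\label{eq:U}
U=A\cos\Theta+B\sin\Theta=Ae^{\Theta X},
\end{equation}
where $\Theta$ is diagonal with entries $\theta_{e(q)}$, and $\tan(\theta_e/2)=u_e=\tanh\beta J_e$.

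The steps of $A$ and $B$ form a plane graph with one cell around each vertex, face and edge of $G$. The three conditions prescribe the flux through every cell, so they fix $U$ up to a gauge transformation, that is, conjugation by a diagonal unitary. All fluxes are $\pm1$, and we may take $U$ real. The Kac--Ward formula, in the form of Ref.~\cite{Song}, states that for all real $u_e$
\begin{equation}\label{eq:KW}
\Big(\sum_{\Gamma}\prod_{e\in\Gamma}u_e\Big)^2=2^{-n}\prod_e(1+u_e^2)\,\det(1-U),
\end{equation}
where $\Gamma$ runs over the even subgraphs of $G$.

By a \emph{lattice} we mean a connected, locally finite, doubly periodic plane graph whose faces are bounded by simple cycles. Its couplings are independent and identically distributed, and $0<T<\infty$. Let $\nu$ be the spectral measure of $U$, averaged over the disorder and over the $\kappa$ corners of a unit cell. Since $\mathrm{Tr}\,U^k$ is a sum of local terms, $\nu$ is the limiting distribution of the $z_i$ on growing boxes or tori. We write
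\[
\Sigma=\operatorname{supp}\nu,\qquad N(\epsilon)=\nu\{|z-1|\le\epsilon\}.
\]

Approximate eigenvectors can be counted as follows. Fix $|z|=1$ and a finite set $Q$ of corners. Suppose that, with probability $P$, some unit vector $\chi$ supported on $Q$ has $\|(U-z)\chi\|\le\epsilon$. The spectral projection onto $\{|z'-z|\le2\epsilon\}$ then has expectation at least $3/4$ in $\chi$, and hence trace at least $3/4$ over $Q$. Averaging gives
\begin{equation}\label{eq:count}
\tfrac34P\le\kappa|Q|\;\nu\{|z'-z|\le2\epsilon\}.
\end{equation}
Call a configuration \emph{admissible} if each $J_e$ lies in the support of the coupling law. Any finite piece of it is reproduced, to any accuracy, with positive probability. By Eq.~\eqref{eq:count}, $\Sigma$ is therefore the closure of the union of the spectra of all admissible configurations, as is familiar for random Schr\"odinger operators~\cite{KS}.

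\mysec{Arc Theorem}
We now prove the main result.

\thm{Theorem 1}
\emph{On the square lattice, let $J_e=J_0$ with probability $p$ and $J_e=-J_0$ otherwise, where $0<p<1$. Then $\Sigma$ is given by Eq.~\eqref{eq:arc}. For $t>2$, the side bands $|\cos2\phi|\ge\sin^2\theta$ have total weight $[1-(2p-1)^4]/2$.}
\smallskip

The proof reduces $U$ to a self-adjoint operator, excludes the gaps for every choice of signs, and fills the rest with three explicit configurations. Write $c=\cos\theta$, $s=\sin\theta$ and $J_e=J_0\tau_e$.

\emph{Reduction.} On $\ell^2(\mathbb Z^2)$, define the signed shifts
\[
T_j|x\rangle=\tau_{x,x+e_j}|x+e_j\rangle,\qquad j=1,2.
\]
At each vertex, the corners $(\mathrm{SE},\mathrm{NW})$ meet horizontal edges and $(\mathrm{NE},\mathrm{SW})$ meet vertical edges. We take $A$ to act as $\mathrm{SE}\to\mathrm{NE}\to\mathrm{NW}\to\mathrm{SW}\to-\mathrm{SE}$. It maps the first pair to the second by the identity, and the second to the first by the matrix $R$ below. After absorbing the signs $\tau_e$, the operator $X$ acts on the $j$th pair as $X_j$, where
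\[
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
X_j=\begin{pmatrix}0&-T_j^{-1}\\T_j&0\end{pmatrix}.
\]
Thus $U$ exchanges the two pairs, and on the first pair $U^2$ equals
\begin{align*}
V&=R(c+sX_2)(c+sX_1)\\
&=\begin{pmatrix}-cs(T_1+T_2)&s^2T_2T_1^{-1}-c^2\\
c^2-s^2T_2^{-1}T_1&-cs(T_1^{-1}+T_2^{-1})\end{pmatrix}.
\end{align*}
It follows that $V+V^\dag=cs\,(-W+t\Phi)$, with
\begin{gather*}
W=T_1+T_1^{-1}+T_2+T_2^{-1},\\
\Phi=\begin{pmatrix}0&F\\F^\dag&0\end{pmatrix},\qquad F=T_2T_1^{-1}-T_1^{-1}T_2 .
\end{gather*}
Conjugation by $(-1)^{x_1+x_2}$ reverses $W$ and fixes $\Phi$. Conjugation by $\mathrm{diag}(1,-1)$ does the opposite. Hence $M=W+t\Phi$ has a spectrum symmetric about zero. The spectrum of $U$ is invariant under $z\to\bar z$ and $z\to-z$, so
\begin{equation}\label{eq:red}
e^{i\phi}\in\operatorname{spec}U\iff\cos2\phi\in\tfrac12cs\operatorname{spec}M .
\end{equation}

\emph{Empty arcs.} The spectrum of $A$ consists of the four points $\phi\in\pi/4+(\pi/2)\mathbb Z$. Along the unitary path $Ae^{\lambda\Theta X}$, $0\le\lambda\le1$, the spectrum moves at angular speed at most $\|\Theta X\|=\theta$. For $t<1$ this gives $|\cos2\phi|\le\sin2\theta$.

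For $t>2$ we use the structure of $\Phi$. Let $f$ be the plaquette with lower left vertex $x$, and let $\tau_b,\tau_r,\tau_u,\tau_l$ be its bottom, right, upper and left signs. Then
\[
F|x+e_1\rangle=(\tau_b\tau_l-\tau_r\tau_u)\,|x+e_2\rangle ,
\]
which vanishes unless $f$ is frustrated. So $\Phi$ has only the eigenvalues $0$ and $\pm2$. The eigenspace for $+2$ has one orthonormal basis vector for each frustrated plaquette,
\[
\eta_f=2^{-1/2}\big(\tau_b\tau_l|x+e_2\rangle,\;|x+e_1\rangle\big).
\]
Let $\Pi$ project onto this eigenspace. The element $\langle\eta_{f'},W\eta_f\rangle$ can be nonzero only if $f'$ is adjacent to $f$. For $f'=f+e_1$, with bottom sign $\tau_b'$, and for $f'=f+e_2$, it equals respectively
\[
\tfrac12\tau_b'(1+\tau_b\tau_r\tau_u\tau_l),\qquad
\tfrac12\tau_r(1+\tau_b\tau_r\tau_u\tau_l).
\]
Both vanish, because $f$ is frustrated. We obtain the key identity
\begin{equation}\label{eq:key}
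\Pi W\Pi=0 .
\end{equation}
The compression of $M$ to the range of $\Pi$ is therefore $2t$. Its compression to the complement is at most $\|W\|\le4$, since $\Phi\le0$ there. For $4<E<2t$, the off-diagonal blocks cancel in the real part below, and
\[
\operatorname{Re}\langle(2\Pi-1)\chi,(M-E)\chi\rangle\ge\min(2t-E,E-4)\|\chi\|^2 .
\]
Thus $M$ has no spectrum in $(4,2t)$, whatever the signs. By Eq.~\eqref{eq:red}, this is the gap $\sin2\theta<|\cos2\phi|<\sin^2\theta$.

On an even torus, the same block bounds and the min-max principle show that exactly $\operatorname{rank}\Pi$ of the $2n$ eigenvalues of $M$ lie above the gap. As many lie below its mirror image. The weight of the side bands is thus the probability that a plaquette is frustrated, which is $[1-(2p-1)^4]/2$.

\emph{Filled arcs.} Every choice of signs is admissible. We take all horizontal bonds positive, and give the vertical bonds in column $j$ the sign $\rho_j$.

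(i) For the ferromagnet, $\rho_j=1$, we have $\Phi=0$ and $\operatorname{spec}M=[-4,4]$. This fills $|\cos2\phi|\le\sin2\theta$ and completes the proof for $t\le1$.

(ii) For the fully frustrated model~\cite{Villain}, $\rho_j=(-1)^j$, the shifts $T_1$ and $T_2$ anticommute. Then $F=2T_2T_1^{-1}$ anticommutes with $W$, so $M^2=W^2+4t^2$. Here
\[
W^2=4+T_1^2+T_1^{-2}+T_2^2+T_2^{-2}
\]
has spectrum $[0,8]$, since the $T_j^2$ are ordinary translations. This fills $s^2\le|\cos2\phi|\le s\sqrt{1+c^2}$.

(iii) Let $\rho_j=1$ for $j\le0$ and $\rho_j=-1$ for $j\ge1$. This is a single line of frustrated plaquettes in a ferromagnet. At vertical momentum $k$, after a phase is absorbed into the second component, the eigenvalue equation for $M$ reads
\begin{align*}
E\xi_j&=\xi_{j+1}+\xi_{j-1}+2\rho_j\cos k\;\xi_j+2t\,\xi'_1\delta_{j0},\\
E\xi'_j&=\xi'_{j+1}+\xi'_{j-1}+2\rho_j\cos k\;\xi'_j+2t\,\xi_0\delta_{j1}.
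\end{align*}
Put $K=\beta J_0$, so that $t=\sinh2K$ and $1/c=\cosh 2K$. Define $y$ by $t\sinh y=\cos k$. Substitution shows that
\[
\xi_j=e^{-2K|j|-yj},\quad \xi'_j=e^{-y}\xi_{j-1},\quad E=\frac{2\cosh y}{c}
\]
is a solution. It is normalizable if $|y|<2K$, which holds for all $k$ when $t>1$. By Eq.~\eqref{eq:red},
\[
|\cos2\phi|=s\cosh y=\sqrt{s^2+c^2\cos^2k},
\]
and this fills $s\le|\cos2\phi|\le1$.

For $t>1$, the three configurations give all values of $|\cos2\phi|$ in $[0,\sin2\theta]\cup[\sin^2\theta,1]$. The two intervals meet exactly when $t\le2$. This proves Theorem~1.

\mysec{Implications}
Above $T_c$, the leading zero lies at $\phi=\pi/4-\theta$ for every $p$. It approaches the real axis linearly in $T-T_c$. Below $T_*$, each of the eight gaps has angular width
\begin{equation}
\Delta\phi=\theta-\frac\pi4-\arcsin\frac{\cos\theta}{\sqrt2}.
\end{equation}
This vanishes linearly at $T_*$ and tends to $\pi/4$ as $T\to0$, the limit found in Ref.~\cite{Song}.

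On a finite torus, Eq.~\eqref{eq:key} gives the gap $(\|W\|,2t)$ whenever $2t>\|W\|$. The norm $\|W\|$ approaches $4$ only through large, nearly unfrustrated patches, which small samples rarely contain. This is a natural explanation for the higher numerical estimate of $T_*$.

For Gaussian couplings on the square lattice, the uniform configuration with $\sinh2\beta J=1$ is admissible at every temperature. By (i), $\Sigma$ is then always the whole circle. The onset of pinching does not depend on the special algebra of the square lattice, as the next result shows (Appendix~\ref{app:pinch}).

\thm{Theorem 2}
\emph{On any lattice, let the support of the coupling law be symmetric under $J\to-J$, with supremum $J_{\max}>0$. Let $T_c$ be the critical temperature of the ferromagnet with uniform coupling $J_{\max}$, and set $T_c=\infty$ if $J_{\max}=\infty$. Then $1\in\Sigma$ if and only if $T\le T_c$.}
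\smallskip

Pinching thus marks the Griffiths temperature~\cite{Griffiths}. To learn about glassy order, one must know how many zeros approach the axis.

\mysec{Density of zeros and spin-glass order}
We first identify the variable $z$. Let $S$ be an even set of corners of a finite graph. Choose a set $\gamma$ of edges whose dual has odd degree exactly at the faces that occur an odd number of times in $S$. Let $J^\gamma$ denote the couplings with their signs reversed on $\gamma$. The order--disorder correlator~\cite{KC} has modulus
\begin{equation}
\Psi_S=\frac{Z(J^\gamma)}{Z(J)}\,\Big|\Big\langle\prod_{q\in S}\sigma_{v(q)}\Big\rangle_{J^\gamma}\Big| .
\end{equation}
With $z=e^{-2h}$, Appendix~\ref{app:z} gives
\begin{equation}\label{eq:z}
\prod_i\frac{z-z_i}{1-z_i}=z^m(\cosh h)^{2m}\sum_{|S|\ \rm even}(\tanh h)^{|S|}\,\Psi_S^2 .
\end{equation}
So $z$ is the fugacity of a field that couples two replicas through the product of a spin and the adjacent disorder operator. Equation~\eqref{eq:z} answers the question of Ref.~\cite{Song}. It is a short consequence of known determinant identities for these correlators~\cite{RL,CCK,AW}.

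This field is not conjugate to the overlap. The disorder factor in $\Psi_S$ is not bounded by one in a frustrated system, so a relation between the zeros and the overlap needs a further argument.

Let $\Lambda_r$ be the part of the lattice in a square of side $r$, and let $\langle\cdot\rangle_b$ be the Gibbs average with boundary spins $b$. Following van Enter and Griffiths~\cite{EG}, set
\begin{equation}
\qEA=\limsup_{r\to\infty}\frac1{|\Lambda_r|}\,\E\max_b\sum_{x\in\Lambda_r}\langle\sigma_x\rangle_b^2 .
\end{equation}
The boundary condition is allowed to depend on the couplings.

\thm{Theorem 3}
\emph{On any lattice, let the coupling law be symmetric, and either bounded or Gaussian. At each $T>0$ there is a constant $C$ such that, for all $0<\epsilon\le1/2$,}
\begin{equation}\label{eq:q}
\qEA\le C\left[\frac{\ln^2(1/\epsilon)}{\epsilon^4}\,N(\epsilon)+\epsilon\right].
\end{equation}

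If $\qEA>0$, then $N(\epsilon)$ is at least a constant times $\epsilon^4/\ln^2(1/\epsilon)$ for all small $\epsilon$. A faster decay, even along a sequence, excludes spin-glass order.

The proof is in Appendices~\ref{app:local} and~\ref{app:q}. If zeros near $z=1$ are scarce, the correlator $\Psi$ decays like $e^{-\epsilon L/4}$ across most regions of size $L$. The symmetry of the couplings limits the disorder factor to about $e^{\sqrt L}$. Once $L\gg\epsilon^{-2}$, the decay must therefore come from the spins.

The criterion applies in cases where the zeros pinch the axis. For Gaussian couplings on the square lattice, $\Sigma$ is the whole circle, yet $N(\epsilon)=O(\epsilon^6)$ at high temperature (Appendix~\ref{app:gauss}).

\mysec{Discussion}
We have sharpened the circle theorem to an exact description of the zero set of the square-lattice $\pm J$ model. The gap at $T_*$ comes from the identity $\Pi W\Pi=0$, which separates one state per frustrated plaquette from the rest of the spectrum. Neither $T_c$ nor $T_*$ depends on $p$, so these temperatures reflect which bond patterns can occur and not how often they do. Information about order is carried by the density near $z=1$.

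Several questions remain. We have not proved that $\qEA=0$ at all positive temperatures. Theorem~3 shows that an upper bound on $N(\epsilon)$ would suffice. We do not expect the exponent $4$ to be optimal, since it comes from a crude estimate of the disorder factor. The full set $\Sigma$ for other lattices, and for the anyonic deformation of Ref.~\cite{Song}, is not treated here.

\appendix

\section{Order--Disorder Expansion}\label{app:z}
Since $Z>0$, the matrix $1-U$ is invertible, and
\[
\cG=(1+U)(1-U)^{-1}
\]
is real and antisymmetric. Let $I_S$ be diagonal, with entries $-1$ on $S$ and $+1$ elsewhere. The matrix $1-UI_S$ differs from $1-U$ only in the columns of $S$, so
\[
\det(1-UI_S)=\det(1-U)\,\det\cG_S ,
\]
where $\cG_S$ is the principal submatrix on $S$.

Replacing $U$ by $UI_S$ reverses both steps that leave each $q\in S$. This reverses the flux around $v(q)$ and around $f(q)$, and leaves the fluxes around edges unchanged. For even $S$, we can produce the same fluxes by changing the weights, as in Ref.~\cite{RL}. First replace $u_e$ by $-u_e$ on $\gamma$, which reverses $\sin\theta_e$. Then replace $u_e$ by $1/u_e$, which reverses $\cos\theta_e$, on an edge set $\omega$ that has odd degree exactly at the vertices occurring an odd number of times in $S$. The resulting operator is gauge equivalent to $UI_S$.

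Apply Eq.~\eqref{eq:KW} to the new weights and multiply both sides by $\prod_{e\in\omega}u_e^2$. The prefactor $\prod_e(1+u_e^2)$ is restored. The sum on the left becomes a sum over subgraphs with the same odd vertices as $\omega$. This is the high-temperature expansion of the spin product in $\Psi_S$. Hence
\begin{equation}\label{eq:G}
\det\cG_S=\Psi_S^2,\qquad|\cG_{qq'}|=\Psi_{\{q,q'\}}\quad(q\ne q').
\end{equation}
Vanishing weights are covered by continuity. The argument uses only that the weights are real and that the sum in Eq.~\eqref{eq:KW} is nonzero.

Finally,
\[
z-U=\tfrac12(1+z)\,(1-\cG\tanh h)(1-U).
\]
Expanding $\det(1-\cG\tanh h)$ in principal minors, of which the odd ones vanish, gives Eq.~\eqref{eq:z}.

\section{A Local Inequality}\label{app:local}
From here on, $C$ and $a$ are positive constants that depend only on the lattice, the temperature and the coupling law.

Fix a corner $q_0=(x,f_0)$. Let $d(q)$ be the number of $A$ or $B$ steps, taken in either direction, from $q_0$ to $q$. Set $\cB=\{q:d(q)\le L\}$, so that $|\cB|\le CL^2$. Let $D$ be a union of faces that forms a disc of diameter at most $CL$ and contains $\cB$ well inside it. Write $Z_b$ for the partition function of $D$ with boundary spins $b$, omitting the edges of the boundary cycle.

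For $q\in\cB$, choose a dual path $\gamma_q$ inside $D$ from $f_0$ to $f(q)$ with at most $L$ edges. Take $\gamma_{q_0}$ empty. Also choose a corner $q_*$ whose vertex lies on the boundary cycle and whose face lies in $D$, and a dual path $\gamma_*$ inside $D$ from $f(q_*)$ to $f_0$. None of these choices depends on $J$.

\thm{Lemma}
\emph{Let $0<\epsilon\le1$, and suppose that}
\begin{equation}\label{eq:good}
\|(1-U(J^{\gamma_*}))\chi\|\ge\epsilon\|\chi\|
\end{equation}
\emph{for all $\chi$ supported on $\cB$. Then, for every $b$,}
\begin{equation}\label{eq:local}
|\langle\sigma_x\rangle_b|\le2e^{-\epsilon L/4}\sum_{q\in\cB}\frac{Z_b(J^{\gamma_q})}{Z_b(J)} .
\end{equation}

\emph{Proof.} Regard $D$ as a finite plane graph with couplings $J^{\gamma_*}$, but give each edge $vw$ of its boundary cycle the weight $u_{vw}=b_vb_w$. This forces the boundary spins to equal $\pm b$. Let $U$ be the operator of this graph. Near $\cB$ it has the same fluxes as the lattice operator, so it obeys Eq.~\eqref{eq:good}.

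Put $\psi=(1-U)^{-1}|q_*\rangle=\frac12(1+\cG)|q_*\rangle$. Apply Eq.~\eqref{eq:G} with the path formed by $\gamma_*$ and $\gamma_q$. The two sign reversals on $\gamma_*$ cancel, and for $q\in\cB$
\begin{equation}\label{eq:psi}
|\psi(q)|=\frac{Z_b(J^{\gamma_q})\,|\langle\sigma_{v(q)}\rangle_{b,J^{\gamma_q}}|}{2Z_b(J^{\gamma_*})} .
\end{equation}

We now use a weighted estimate of Combes--Thomas type~\cite{CT}. Let $\alpha=\epsilon/4$ and
\[
g(q)=\max\{e^{-\alpha d(q)}-e^{-\alpha L},0\},\qquad\chi=g\psi .
\]
Since $g(q_*)=0$, we have $(1-U)\chi=(gU-Ug)\psi$. Suppose $U_{qq'}\ne0$. Then $g(q)=g(q')=0$ if $q'\notin\cB$, and otherwise
\[
|g(q)-g(q')|\le(e^\alpha-1)\big[g(q')+e^{-\alpha L}\big].
\]
The matrix $(|U_{qq'}|)$ has row and column sums at most $\sqrt2$, and $\sqrt2(e^\alpha-1)\le\epsilon/2$. Writing $\|\psi\|_{\cB}$ for the norm of $\psi$ on $\cB$, we get
\[
\epsilon\|\chi\|\le\tfrac12\epsilon\big(\|\chi\|+e^{-\alpha L}\|\psi\|_{\cB}\big),
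\]
so $\|\chi\|\le e^{-\alpha L}\|\psi\|_{\cB}$. As $\psi(q_0)=\chi(q_0)+e^{-\alpha L}\psi(q_0)$,
\[
|\psi(q_0)|\le2e^{-\alpha L}\sum_{q\in\cB}|\psi(q)| .
\]
Insert Eq.~\eqref{eq:psi}, and bound the spin averages on the right by one. \hfill$\square$

\section{Pinching on Periodic Lattices}\label{app:pinch}
Here we prove Theorem~2.

\emph{The case $T\le T_c$.} Choose $J_1>0$ in the support such that the ferromagnet with coupling $J_1$ is at or below its critical temperature. Suppose $1\notin\Sigma$. Then Eq.~\eqref{eq:good} holds, with one fixed $\epsilon$, for all admissible configurations and all $L$.

Apply the Lemma with $J\equiv J_1$ and $b\equiv+1$. The high-temperature expansion gives $Z_+(J^\gamma)\le Z_+(J)$, so
\[
\langle\sigma_x\rangle_+\le CL^2e^{-\epsilon L/4}.
\]
By Griffiths' inequalities, the spin correlations of the ferromagnet decay exponentially. By Simon's inequality~\cite{Simon}, this happens only strictly above its critical temperature, a contradiction.

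\emph{The case $T>T_c$.} We use Theorem~1.2 of Ref.~\cite{DRT}, with its stated extension to quasi-transitive graphs. For the ferromagnet above $T_c$, it says that in the wired random-cluster measure on a ball of radius $r$, the center is connected to the boundary with probability at most $e^{-ar}$.

A coupling due to Newman~\cite{Newman} transfers this bound to all $|J_e|\le J_{\max}$. We recall the argument. Put $p_e=1-e^{-2\beta|J_e|}$. In the random-cluster measure of the spin glass, an edge is open, given all other edges, with probability $p_e/(2-p_e)$ if its ends are not otherwise connected. If they are connected, the probability is $p_e$ or $0$. The measures for any two boundary conditions are therefore dominated by the wired ferromagnetic measure.

Couple the three measures monotonically while revealing the boundary cluster of the ferromagnet. The edges leaving this cluster are closed in all three, so the two spin glasses have the same conditional law outside it. Consequently, boundary conditions at distance $r$ change the expectation of a single spin, or of a bond $\sigma_v\sigma_w$, by at most $Ce^{-ar}$. Comparing $b$ with $-b$ also gives
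\[
|\langle\sigma_v\sigma_{v'}\rangle|\le Ce^{-a|v-v'|}.
\]

Now take a large disc $\Lambda$ with free boundary conditions, which amounts to setting the couplings outside it to zero. Let $\gamma$ be a dual path in $\Lambda$ joining two inner faces $f$ and $f'$. For $0\le\lambda\le1$,
\begin{multline*}
\frac{d}{d\lambda}\ln\frac{Z(\lambda J^\gamma)}{Z(\lambda J)}\\
=\beta\sum_{e=vw}\big[J^\gamma_e\langle\sigma_v\sigma_w\rangle_{\lambda J^\gamma}-J_e\langle\sigma_v\sigma_w\rangle_{\lambda J}\big].
\end{multline*}
Let $r$ be the distance from $e$ to $\{f,f'\}$. Within distance $r-C$ of $e$, the couplings $J$ and $J^\gamma$ differ only by a relabeling $\sigma_v\to\pm\sigma_v$. The corresponding term is thus at most $Ce^{-ar}$. Summing over $e$ and integrating gives $Z(J^\gamma)/Z(J)\le C$, whatever the length of $\gamma$.

By Eq.~\eqref{eq:G}, $|\cG_{qq'}|\le Ce^{-a|v(q)-v(q')|}$ for all corners of inner faces. Given a finitely supported $\chi$, take $\Lambda$ so large that $\chi$ lies far from its boundary. From $\chi=\frac12(1+\cG)(1-U)\chi$ and the Schur test,
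\[
\|\chi\|\le C\|(1-U)\chi\| .
\]
The constant is the same for all admissible configurations, so $1\notin\Sigma$.

\section{Bound on the Order Parameter}\label{app:q}
Here we prove Theorem~3. Let $J_0$ be the bound on $|J_e|$, or the standard deviation in the Gaussian case.

\emph{Two replicas.} On $\Lambda_r$ with free boundary conditions, couple two replicas by the factor $\exp(h\sum_x\sigma_x\sigma'_x)$, where $h>0$. Let $P(h)$ be the disorder average of the logarithm of the mean of this factor in the uncoupled system.

Any prescribed boundary configuration $b$ has probability at least $\prod_v\frac12\exp(-2\beta\sum_{e\ni v}|J_e|)$, where $v$ runs over the boundary. Restricting both replicas to the optimal $b$ and using Jensen's inequality gives
\[
P(h)\ge h\,\E\max_b\sum_x\langle\sigma_x\rangle_b^2-Cr .
\]
The function $P$ is convex and $P(0)=0$, so $P'(h)\ge P(h)/h$. Therefore
\begin{equation}\label{eq:qh}
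\qEA\le\limsup_{r\to\infty}\frac1{|\Lambda_r|}\sum_x\E\langle\sigma_x\sigma'_x\rangle_h .
\end{equation}

\emph{One region.} Fix $x$ such that the disc $D$ of Appendix~\ref{app:local} lies in $\Lambda_r$. Switch off the replica coupling at the interior vertices of $D$. This changes $\langle\sigma_x\sigma'_x\rangle_h$ by at most $ChL^2$. The partition function becomes
\[
\Xi(J)=\sum_{b,b'}w(b,b')\,Z_b(J)\,Z_{b'}(J).
\]
The kernel $w$ is nonnegative and does not depend on the couplings inside $D$. It is also positive semidefinite. Indeed, $e^{h\sigma\sigma'}$ is such a kernel for $h\ge0$, and products and sums over the outside spins preserve this property.

Suppose that Eq.~\eqref{eq:good} holds. Bound the magnetization of the first replica by Eq.~\eqref{eq:local}, and that of the second by one. The Cauchy--Schwarz inequality for $w$ then yields
\begin{equation}\label{eq:CS}
|\langle\sigma_x\sigma'_x\rangle|\le2e^{-\epsilon L/4}\sum_{q\in\cB}\left(\frac{\Xi(J^{\gamma_q})}{\Xi(J)}\right)^{1/2}.
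\end{equation}
Since $J^{\gamma_*}$ has the same law as $J$, Eq.~\eqref{eq:count} shows that Eq.~\eqref{eq:good} fails with probability at most $CL^2N(2\epsilon)$.

\emph{The disorder factor.} Condition on the couplings off $\gamma_q$. Then $\ln\Xi(J)$ and $\ln\Xi(J^{\gamma_q})$ have the same law; this symmetry was used for disorder correlators in Ref.~\cite{RL}. Each depends on at most $L$ independent couplings, with derivatives bounded by $2\beta$. By the bounded-differences or Gaussian concentration inequality~\cite{BLM}, each one-sided deviation of size $y$ from the common mean has probability at most $\exp[-y^2/(8\beta^2J_0^2L)]$.

Take $y=\epsilon L/8$. A given term of the sum in Eq.~\eqref{eq:CS} then exceeds $e^{\epsilon L/8}$ with probability at most $2e^{-a\epsilon^2L}$. On all exceptional events we use $|\langle\sigma_x\sigma_x'\rangle|\le1$. Altogether,
\[
\E\langle\sigma_x\sigma'_x\rangle_h\le CL^2\big[N(2\epsilon)+e^{-\epsilon L/8}+e^{-a\epsilon^2L}+h\big].
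\]
Insert this into Eq.~\eqref{eq:qh} and let $h\to0$. Choose $L=\lceil C'\epsilon^{-2}\ln(1/\epsilon)\rceil$, with $C'$ so large that the exponential terms contribute $O(\epsilon)$. Replacing $\epsilon$ by $\epsilon/2$ gives Eq.~\eqref{eq:q}.

\section{Gaussian Disorder Model}\label{app:gauss}
Consider a square box with free boundary conditions, and two corners whose vertices are at graph distance $r$. Their faces can be joined by a dual path $\gamma$ with at most $r+C$ edges. Write $\|\cdot\|_k$ for the $L^k$ norm over the disorder.

Given the other couplings, $\ln[Z(J^\gamma)/Z(J)]$ has mean zero and Lipschitz constant at most $2\beta\sqrt{|\gamma|}$. Gaussian concentration gives
\[
\|Z(J^\gamma)/Z(J)\|_{12}\le\exp(24\beta^2J_0^2|\gamma|).
\]
The random-cluster measure is dominated by independent percolation with probabilities $p_e$. With $\bar p=\E p_e$, counting paths gives
\[
\E\langle\sigma_v\sigma_{v'}\rangle^{12}\le\E|\langle\sigma_v\sigma_{v'}\rangle|\le\sum_{k\ge r}(4\bar p)^k .
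\]
Since $\bar p\to0$ as $\beta\to0$, Eq.~\eqref{eq:G} and H\"older's inequality show that $\|\cG_{qq'}\|_6\le Ce^{-r}$ for small $\beta$. A second use of H\"older's inequality gives $|\E\,\mathrm{Tr}\,\cG^6|\le Cm$.

The eigenvalues of $\cG$ are $i\cot(\phi_i/2)$. Passing to the thermodynamic limit, we find $\int\cot^6(\phi/2)\,d\nu<\infty$, and hence $N(\epsilon)=O(\epsilon^6)$.

\end{document}
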